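\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{setup}[thm]{Setup}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remi}{Remark}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbf G}\newcommand{\X}{\mathbf X}\newcommand{\T}{\mathbf T}
\newcommand{\K}{\mathsf K}\newcommand{\fu}{\mathfrak u}\newcommand{\fg}{\mathfrak g}
\newcommand{\sS}{\mathscr S}\newcommand{\ov}{\overline}\newcommand{\ad}{\mathrm{ad}}
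\newcommand{\Tell}{T_{\mathrm{ell}}}\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fix}{Fix}\DeclareMathOperator{\LT}{LT}\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\trop}{trop}\DeclareMathOperator{\hgt}{ht}\DeclareMathOperator{\Gal}{Gal}

\title{The Langlands--Kottwitz--Scholze formula for all powers of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Langlands--Kottwitz--Scholze formula, proved by Youcis for Shimura varieties of abelian type, computes Weil--Hecke traces on compactly supported cohomology when the Weil element lies over a large enough power of Frobenius. We prove an exact formula for every positive power. Its additional terms are traces of truncated constant terms on the cohomology of Borel--Serre faces. We deduce an explicit range in which the original formula holds, show that this range is optimal, and determine the Shimura data for which no restriction is needed. The main tool is a Lefschetz formula for correspondences which contract part of the boundary and expand the rest.
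\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $(\G,\X)$ be a Shimura datum of abelian type, and let $p>2$ be a prime such that $\G_{\Q_p}$ has a reductive model $\mathcal G$. Let $E$ be the completion of the reflex field at a place over $p$, with residue field $\F_q$, and fix a prime $\ell\neq p$. This article concerns the traces
\[
T(\tau,h,f^p)=\tr\big(\tau\times f\mid H_c^*(\G,\X,\xi)\big),\qquad f=hf^p,
\]
where
\begin{itemize}
\item $\xi$ is an $\ell$-adic representation of the cuspidal quotient $\G^c$ of $\G$, and $H_c^*(\G,\X,\xi)$ is the cohomology of the Shimura tower with coefficients in the associated sheaf $\mathcal F_\xi$;
\item $\tau$ in $W_E$ lifts the $j^{\text{th}}$ power of geometric Frobenius, with $j\geqslant1$;
\item $h$ is a locally constant $\Q$-valued function on $\mathcal G^c(\Z_p)$, pulled back to $\K_0=\mathcal G(\Z_p)$;
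\item $f^p$ is a locally constant, compactly supported, $\Q$-valued function on $\G(\A_f^p)$.
\end{itemize}

\medskip\noindent\textbf{The formula and its range.}
Extending work of Kottwitz \cite{Kot}, Scholze \cite{Sch} and Kisin--Shin--Zhu \cite{KSZ}, Youcis \cite{You} constructs local test functions $\phi^{\G,\X}_{\tau,h}$ and forms the following sum over Kottwitz parameters, for whose notation we refer to \cite[\S4.3]{You}:
\[
\Tell(\tau,h,f^p)=\sum_{\gamma_0\in\Sigma_{\K^p}}\ \sum_{\substack{c\in\mathfrak{KP}(\gamma_0)\cap\mathfrak{KP}_a(q^j)\\ \alpha(c)=0}}
\frac{c_1(c,\K^p)\,c_2(\gamma_0)}{\ov\iota_\G(\gamma_0)}\tr(\xi(\gamma_0))\,\mathrm O_\gamma(f^p)\,\mathrm{TO}_\delta(\phi_{\tau,h}^{\G,\X}).
\]
His main result \cite[Theorem 1]{You} is that
\begin{equation}\label{eq:LKS}
T(\tau,h,f^p)=\Tell(\tau,h,f^p)
\end{equation}
for $j\geqslant j_0$, where $j_0$ depends on $f^p$. He obtains $j_0=1$ when $\G^\ad$ is anisotropic.

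Both sides of \eqref{eq:LKS} make sense for all $j\geqslant1$, but they can differ. Consider, ignoring neatness, the Hecke correspondence of prime degree $n\neq p$ on the modular curve of level one. Its Frobenius twist has trace $(n+1)q^j$. Its fixed points are the roots of $\Phi_n(x,x^{q^j})$, where $\Phi_n$ is the modular polynomial, and there are $(n+1)q^j+\max(0,n-q^j)$ of them. The excess appears exactly when a branch of the twisted correspondence expands the cusp instead of contracting it.

Our goal is to compute this excess for every Shimura variety of abelian type, and thereby to remove the hypothesis $j\geqslant j_0$.

\subsection*{The formula for all $j$}

Let $P_a$, for $a$ in a finite set $\Delta$, be the standard maximal parabolic $\Q$-subgroups of $\G$, and let $\fu_a$ be the center of the nilradical of $\operatorname{Lie}P_a$. Define a character of $P_a(\A_f)$ by
\[
\lambda_a(x)=\big|\det(\Ad(x)\mid\fu_a)\big|_{\A_f}^{-1/\dim\fu_a}.
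\]
For a standard parabolic $\Q$-subgroup $P$ we write:
\begin{itemize}
\item $H_c^*(P,\xi)$ for the compactly supported cohomology of the Borel--Serre face of $P$, which carries an action of $P(\A_f)\times\Gal_E$; see Construction \ref{constr:faces};
\item $f_P$ for the constant term of $f$ along $P$, as a function on $P(\A_f)$; see Notation \ref{nota:constant};
\item $\chi_{P,j}$ for the indicator function of the set of $x$ in $P(\A_f)$ such that $\lambda_a(x)>q^j$ whenever $P_a\supseteq P$.
\end{itemize}
The \emph{boundary term} attached to $P$ is
\[
T_P(\tau,h,f^p)=\tr\big(\tau\times\chi_{P,j}f_P\mid H_c^*(P,\xi)\big).
\]

\begin{thmi}[see \S\ref{ss:proof}]\label{thmi:main}
For every $j\geqslant1$, every $\tau$ lifting the $j^{\text{th}}$ power of geometric Frobenius, and all $h$ and $f^p$, one has
\[
T(\tau,h,f^p)=\Tell(\tau,h,f^p)-\sum_{P\neq\G}T_P(\tau,h,f^p).
\]
\end{thmi}

In the example above the face is a circle. If $n>q^j$ its two cohomology groups contribute $n$ and $-q^j$, and otherwise $\chi_{P,j}f_P=0$.

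\subsection*{The optimal range}

A parabolic $\Q$-subgroup of an adjoint group is \emph{cuspidal} if its Levi quotient, modulo the maximal $\Q$-split central torus, has an $\R$-anisotropic maximal torus. Let $\fg^\dagger$ be the sum of the Lie algebras of those $\Q$-simple factors of $\G^\ad$ which have a cuspidal maximal parabolic $\Q$-subgroup. For a prime $w$ and $g_w$ in $\G(\Q_w)$, let $\rho(g_w)$ be the largest absolute value of an eigenvalue of $\Ad(g_w)$ on $\fg^\dagger$, with $\rho(g_w)=1$ if $\fg^\dagger=0$. Set
\[
\rho(f^p)=\max_{g\in\operatorname{supp}f^p}\ \prod_{w\neq p}\rho(g_w).
\]

\begin{thmi}[see \S\ref{s:range}]\label{thmi:range}
\leavevmode
\begin{enumerate}
\item The equality \eqref{eq:LKS} holds whenever $q^j>\rho(f^p)$.
\item Suppose that $\fg^\dagger\neq0$, and let $\varepsilon>0$. For infinitely many $j$ there is an $f^p$ with $\rho(f^p)<(1+\varepsilon)q^j$ for which \eqref{eq:LKS} fails, with $h=1$ and $\xi$ trivial.
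\end{enumerate}
\end{thmi}

\begin{cori}\label{cori}
One may take $j_0=1$ for all $\xi$, $h$ and $f^p$ if and only if $\G^\ad$ has no cuspidal maximal parabolic $\Q$-subgroup.
\end{cori}

Many non-compact Shimura varieties satisfy this condition. It holds when $\G^\ad$ is a restriction of scalars from a totally real field other than $\Q$, as for Hilbert and Hilbert--Siegel modular varieties, and for unitary groups over non-commutative division algebras; see Remark \ref{rem:cuspidal}. For arbitrary $(\G,\X)$ we also obtain $j_0=1$ when $f$ is cuspidal at one prime; see Proposition \ref{prop:vanishing}.

\subsection*{A Lefschetz formula at the boundary}

For large $j$ the twisted Hecke correspondence contracts the whole boundary, and so the boundary does not contribute to the Lefschetz--Verdier formula. For small $j$ it can contract some strata and expand others near a single fixed point. In \S\ref{s:lefschetz} we separate these behaviors by blowing up, and obtain a general trace formula whose hypothesis concerns only the valuations fixed by the correspondence. In \S\ref{s:boundary} we verify this hypothesis. A fixed valuation gives an eigenvector in a homogeneous cone, and this forces its eigenvalues to be determined by the characters $\lambda_a$. None of the eigenvalues is $1$, since each is $q^j$ times a root of a rational number prime to $p$.

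\begin{remi}[Earlier work]
The case of large $j$ rests on Deligne's conjecture, studied by Pink \cite{PinkLT} and proved by Fujiwara \cite{Fuj} and Varshavsky \cite{Var}. Varshavsky bounds $j_0$ in terms of the ramification of a compactified correspondence, and his theorem on contracting correspondences is our basic tool. Complexes like those of Construction \ref{constr:FQ} appear in Morel's work \cite{Mor} on intersection cohomology, where the geometric computation is again made for large $j$. For Hecke operators without Frobenius, boundary terms were computed topologically by Goresky--MacPherson \cite{GM} and Goresky--Kottwitz--MacPherson \cite{GKM}. Theorem \ref{thmi:main} is a counterpart of these results in the presence of Frobenius, and $\chi_{P,j}$ is a translate of Arthur's truncation function $\widehat\tau_P$ from \cite{Art}. Our fixed valuations are analogous to the eigenvaluations of Favre--Jonsson \cite{FJ}. To our knowledge, Theorems \ref{thmi:main} and \ref{thmi:range} are new even for $h=1$, the case treated in \cite{KSZ}.
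\end{remi}

\begin{remi}[Scope]
We keep the hypotheses of \cite{You} on $(\G,\X)$, $p$ and $h$, and use the count of interior fixed points made there. The boundary terms are given as traces on the cohomology of faces. We do not expand them further into orbital integrals.
\end{remi}

\subsection*{Notation and Conventions}
\begin{itemize}
\item $\Lambda$ is a sufficiently large finite extension of $\Q_\ell$. In representation-theoretic arguments we extend scalars to $\ov\Q_\ell\simeq\C$.
\item A sheaf is an object of the stable $\infty$-category $D^b_c(-,\Lambda)$, and all functors are derived.
\item Traces on $H^*$ are alternating sums.
\item $\Ind$ is unnormalized smooth induction.
\item We write $e(g,\K)=\operatorname{vol}(\K)^{-1}\one_{\K g\K}$ and $e(\K)=e(1,\K)$.
\end{itemize}

\section{A trace formula with boundary terms}\label{s:lefschetz}

In this section we prove the general Lefschetz formula behind Theorem \ref{thmi:main}. Schemes are separated and of finite type over an algebraically closed field $\F$ in which $\ell$ is invertible.

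\subsection{Local terms}

Let $c=(c_1,c_2)\colon C\rightrightarrows X$ be a correspondence and $u\colon c_1^*F\to c_2^!F$ a cohomological correspondence. Each proper connected component $\beta$ of $\Fix(c)$ has a local term $\LT_\beta(u)$. It is linear in $u$ and depends only on the restriction of $u$ to a neighborhood of $\beta$. If $C$ and $X$ are proper, we write $L(u)$ for the trace of $u$ on $H^*(X,F)$.

\begin{thm}\label{thm:LT}
\leavevmode
\begin{enumerate}
\item If $C$ and $X$ are proper, then $L(u)=\sum_\beta\LT_\beta(u)$.
\item Local terms are additive in cofiber sequences of sheaves with cohomological correspondences. They do not change when $u$ is replaced by its Verdier dual, a cohomological correspondence for $(c_2,c_1)$.
\item Let $Z\subseteq X$ be a closed subscheme with ideal $I$, and let $c_2(\beta)\subseteq Z$. Suppose that near $\beta$ one has $c_1^*I\subseteq c_2^*I$ and $(c_1^*I)^n\subseteq(c_2^*I)^{n+1}$ for some $n$. Then $\LT_\beta(u)=\LT_\beta(u|_Z)$. In particular $\LT_\beta(u)=0$ if $F|_Z=0$.
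\end{enumerate}
\end{thm}

For (1) and (2) see \cite[Expos\'e III, \S\S4--5]{SGA5}, as well as \cite{Var,LZ}. Part (3) is \cite[Theorem 2.1.3]{Var}.

\subsection{Extensions to the boundary}

\begin{setup}\label{setup:abstract}
We fix:
\begin{itemize}
\item a correspondence $c\colon\ov C\rightrightarrows\ov X$ of proper normal schemes;
\item a partition of $\Delta=\{1,\dots,n\}$ into intervals, called \emph{blocks};
\item nowhere dense closed subschemes $Z_a\subseteq\ov X$ for $a\in\Delta$, with ideals $I_a$.
\end{itemize}
We assume that the sets $Z_a$ decrease within each block, and that the sets $c_1^{-1}(Z_a)$ and $c_2^{-1}(Z_a)$ are equal and nowhere dense. Put
\[
U_a=\ov X-\bigcup_{a'>a}Z_{a'},\qquad X=U_0,\qquad X_a=U_a-U_{a-1}.
\]
Let $C$ and $C_a$ be the preimages of $X$ and $X_a$, and let $j_a\colon U_{a-1}\to U_a$ and $i_a\colon X_a\to U_a$ be the inclusions. We write $[a]$ for the set of $a'\leqslant a$ in the block of $a$.
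\end{setup}

\begin{constr}\label{constr:FQ}
By adjunction and base change, a cohomological correspondence on a sheaf $M$ on $U_{a-1}$ extends uniquely to the cofiber sequence
\begin{equation}\label{eq:triangle}
j_{a!}M\to j_{a*}M\to i_{a*}i_a^*j_{a*}M.
\end{equation}
On the last term it is a map of sheaves supported on $C_a$, so it can be multiplied by a locally constant function $\psi_a\colon C_a\to\Lambda$.

Let $F$ be a sheaf on $X$ with a cohomological correspondence $u$, let $Q\subseteq\Delta$, and let $\psi=(\psi_a)$ be a family of such functions. For $a=1,\dots,n$ in turn, apply $j_{a!}$ if $a\notin Q$, and apply $i_{a*}i_a^*j_{a*}$ and multiply the correspondence by $\psi_a$ if $a\in Q$. The result is a sheaf $F_Q$ on $\ov X$ with a cohomological correspondence $u_Q^\psi$.

This construction commutes with restriction to open subsets of $\ov C$. By proper base change and uniqueness, it also commutes with pushforward along proper morphisms of correspondences.
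\end{constr}

\subsection{Hyperbolic correspondences}

\begin{defn}
A \emph{model} of $c$ is a correspondence $c'\colon\ov C{}'\rightrightarrows\ov X{}'$ of normal schemes, with proper birational maps to $c$ which are isomorphisms over $C$ and $X$. We pull the $Z_a$ back to each model and keep the same notation for them. A \emph{valuation} is a valuation $v$, of any rank and trivial on $\F$, of the function field of a component of $\ov C$. We call $v$ \emph{fixed} if its center on every model $c'$ lies in $\Fix(c')$. We write $v_i(I)=v(c_i^*I)$.
\end{defn}

Any two models are dominated by a third. We will often use the following fact. If $J$ and $J'$ are ideals cosupported in the boundary, then $v(J)\leqslant v(J')$ if and only if $J'\mathcal O\subseteq J\mathcal O$ near the center of $v$ on the blow-up of $J+J'$.

\begin{defn}\label{defn:hyp}
Let $\epsilon_a\colon C_a\to\{0,1\}$ be locally constant functions. We say that $c$ is \emph{hyperbolic of type $\epsilon$} if there is a finite set $\Theta\subseteq\R_{>0}-\{1\}$ with the following property. For each fixed valuation $v$ there are elements $\theta_a(v)$ of $\Theta$, indexed by those $a$ such that $v$ is centered over $Z_a$, satisfying:
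\begin{itemize}
\item[(H1)] $s\,v_2(I_a)<v_1(I_a)<t\,v_2(I_a)$ for all rational $s$ and $t$ with $s<\theta_a(v)<t$;
\item[(H2)] if a coarsening of $v$ is centered at a point $z$ of $C_a$, then $\epsilon_a(z)=1$ if and only if $\prod_{a'\in[a]}\theta_{a'}(v)<1$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:abstract}
Suppose that $c$ is hyperbolic of type $\epsilon$. Then $\Fix(c|_C)$ is proper, and for every sheaf $F$ on $X$ with a cohomological correspondence $u$ one has
\[
\sum_{Q\subseteq\Delta}L(u_Q^\epsilon)=\sum_{\beta\in\pi_0(\Fix(c|_C))}\LT_\beta(u).
\]
Moreover, if $a\in Q$ and no fixed valuation is centered over $Z_a$, then $L(u_Q^\psi)=0$ for all $\psi$.
\end{thm}

\begin{proof}
\textbf{Step 1: Choice of a model.} For $\theta$ in $\Theta$ choose rational numbers $0<s_\theta<\theta<t_\theta$ such that the intervals $[s_\theta,t_\theta]$ are disjoint and do not contain $1$. We consider only models on which every $Z_a$ is a Cartier divisor. We claim that for each valuation $v$ there are a model $c'$ and an open neighborhood $W_v$ of the center of $v$ as follows. If $v$ is not fixed, then $W_v$ misses $\Fix(c')$. If $v$ is fixed, then:
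\begin{itemize}
\item[(a)] $W_v$ misses the preimage of $Z_a$ unless $v$ is centered over $Z_a$;
\item[(b)] for the remaining $a$, one has $s_\theta\,c_2^*Z_a\leqslant c_1^*Z_a\leqslant t_\theta\,c_2^*Z_a$ on $W_v$, where $\theta=\theta_a(v)$;
\item[(c)] for these $a$, the function $\epsilon_a$ on $W_v\cap C_a$ is identically $1$ if $\prod_{a'\in[a]}\theta_{a'}(v)<1$, and identically $0$ otherwise.
\end{itemize}
Condition (a) is clear, and (b) follows from (H1) by blowing up. For (c), let $Y$ be the open and closed subset of $C_a$ on which $\epsilon_a$ takes the wrong value. Let $J$ be the ideal of its closure in $\ov C$, and $J'$ the ideal of the preimage of $\ov X-U_a$. Suppose that $v(J)>m\,v(J')$ for all $m\geqslant1$. Then the coarsening of $v$ by the convex subgroup generated by $v(J')$ is centered in $V(J)-V(J')=Y$, contrary to (H2). Hence $v(J)\leqslant m\,v(J')$ for some $m$. After a blow-up we have $J'^m\subseteq J$ near the center of $v$, and there the preimage of $Y$ is empty. This proves the claim.

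These conditions persist on finer models. As the Riemann--Zariski space is quasi-compact, there is a single model which is covered by the preimages of finitely many $W_v$. We replace $c$ by this model. The numbers $L(u_Q^\psi)$ do not change.

If no fixed valuation is centered over $Z_a$, then $\Fix(c)$ now misses the preimage of $Z_a$. For $a\in Q$ the sheaf $F_Q$ is supported on $Z_a$, so Theorem \ref{thm:LT}(1) gives the last assertion.

\medskip\noindent\textbf{Step 2: Components of the fixed locus.} Let $\beta$ be a connected component of $\Fix(c)$. For each $a$, it either lies over $Z_a$ or misses the preimage of $Z_a$. Otherwise it would contain a curve which meets that preimage without lying in it. The divisors $c_1^*Z_a$ and $c_2^*Z_a$ have the same non-zero restriction to such a curve, contradicting (b). Thus $\beta$ lies in $C$ or in a single $C_r$. In particular $\Fix(c|_C)$ is proper.

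If $\beta\subseteq C$, only $Q=\varnothing$ contributes at $\beta$. By Theorem \ref{thm:LT}(1), it remains to prove that
\begin{equation}\label{eq:goal}
\sum_Q\LT_\beta(u_Q^\epsilon)=0\qquad\text{if }\beta\subseteq C_r.
\end{equation}
Let $a\in[r]$. If $W_v$ and $W_{v'}$ share a point of $\beta$, then $\theta_a(v)=\theta_a(v')$ by (b). Since $\beta$ is connected, $\theta_a=\theta_a(v)$ is the same for all the $W_v$ which meet $\beta$. Put
\[
\Pi_a=\prod_{a'\in[a]}\theta_{a'},\qquad Q_0=\{a\in[r]:\Pi_a<1\}.
\]
By (c), near $\beta$ we have $\epsilon_a=1$ for $a\in Q_0$ and $\epsilon_a=0$ for $a\in[r]-Q_0$.

\medskip\noindent\textbf{Step 3: Cancellation.} If $Q$ has an element greater than $r$, then $F_Q$ vanishes on $U_r$. So the only sets which contribute to \eqref{eq:goal} are $Q=Q'\sqcup Q''$, where $Q'$ lies in the blocks preceding that of $r$ and $Q''\subseteq Q_0$. Fix $Q'$. By \eqref{eq:triangle} and additivity, the sum over $Q''$ is the local term of a single sheaf $M$ on $U_r$. It is obtained by carrying out Construction \ref{constr:FQ} for $Q'$ in the preceding blocks, and then applying $j_{a*}$ for $a\in Q_0$ and $j_{a!}$ for $a\in[r]-Q_0$.

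Let $a$ be the least element of $[r]$ such that $\{a,\dots,r\}$ is disjoint from $Q_0$ or contained in $Q_0$. Note that $Z_a\cap U_r=X_a\cup\dots\cup X_r$, and that $\Pi_a/\theta_a$ is either $\Pi_{a-1}$ or, if $a$ begins its block, $1$.

In the first case $\Pi_a\geqslant1\geqslant\Pi_a/\theta_a$. As $\theta_a\neq1$, we get $\theta_a>1$. Moreover $M$ vanishes on $Z_a\cap U_r$. By (b) and Theorem \ref{thm:LT}(3), its local term is zero.

In the second case $\Pi_a<1\leqslant\Pi_a/\theta_a$, so $\theta_a<1$. Now $M$ is a $*$-extension from $U_{a-1}$, so its Verdier dual vanishes on $Z_a\cap U_r$. The same argument applies to the dual and the correspondence $(c_2,c_1)$. By Theorem \ref{thm:LT}(2) the local term is again zero. This proves \eqref{eq:goal}.
\end{proof}

\section{Hecke correspondences at the boundary}\label{s:boundary}

In this section we show that Frobenius twists of prime-to-$p$ Hecke correspondences are hyperbolic, and compute their type.

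\subsection{Parabolic subgroups and cones}

We use the following standard facts; see \cite{BB}, \cite[Chapter III]{AMRT} and \cite[Chapter 4]{Pink}.

\begin{nota}\label{nota:cones}
Fix a component $\X^+$ of $\X$. A subscript $+$ denotes its stabilizer. Write $\G^\ad=\prod_i\G_i$ with $\G_i$ simple over $\Q$, of $\Q$-rank $s_i$. We identify parabolic subgroups of $\G_i$ with their preimages in $\G$.
\begin{itemize}
\item The relative root system of $\G_i$ is $C_{s_i}$ or $BC_{s_i}$, with long roots $\pm2e_1,\dots,\pm2e_{s_i}$. Put $\Delta=\{(i,k):1\leqslant k\leqslant s_i\}$, ordered lexicographically, with one block for each $i$.
\item For $a=(i,k)$, let $\varpi_a$ be the cocharacter which pairs to $1$ with $e_1,\dots,e_k$ and to $0$ with the other $e_l$. It defines $P_a$, its weights on $\operatorname{Lie}\G$ lie in $[-2,2]$, and $\fu_a$ is its weight $2$ space. Put $d_a=\dim\fu_a$, and $P_Q=\bigcap_{a\in Q}P_a$ for $Q\subseteq\Delta$.
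\item A rational conjugate $R$ of $P_a$ is said to have \emph{type} $a$, or type $k$. It is the normalizer of the corresponding space $\fu_R$. There is an open self-adjoint homogeneous cone $\Omega_R\subseteq\fu_R(\R)$, stable under $R(\R)_+$, and $R(\R)^\circ$ surjects onto $\operatorname{Aut}(\Omega_R)^\circ$. We give $R=\G$ the type $0$, with $\fu_\G=0$.
\item A parabolic $P=\bigcap_iR_i$ is \emph{admissible} if each $R_i$ is $\G$ or is maximal in $\G_i$. We put $\fu_P=\bigoplus\fu_{R_i}$ and $\Omega_P=\prod\Omega_{R_i}$. The cones $\Omega_P$ are pairwise disjoint.
\item If $R'$ and $R$ are maximal and $\Omega_{R'}\subseteq\ov\Omega_R$, then $(R',R)$ is rationally conjugate to a pair $(P_{(i,k')},P_{(i,k)})$ with $k'\leqslant k$.
\end{itemize}
For a linear map $A$ preserving $\fu_R\neq0$, we write $|A|_R=|\det(A\mid\fu_R)|^{1/\dim\fu_R}$. We put $|A|_\G=1$.
\end{nota}

\begin{lem}\label{lem:cone}
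Let $R'$ and $R$ have types $0\leqslant k'<k$ in $\G_i$, with $\Omega_{R'}\subseteq\ov\Omega_R$. Let $A=t\Ad(\gamma)$, where $t>0$ and $\gamma\in(R\cap R')(\Q)_+$. Suppose that the image in $(\fu_R/\fu_{R'})(\R)$ of a point $y$ of $\Omega_R$ is an eigenvector of $A$, with eigenvalue $\theta>0$. Then
\[
\theta^{k-k'}=|A|_R^{k}\,/\,|A|_{R'}^{k'}.
\]
\end{lem}

\begin{proof}
We may assume that the pair is standard. Let $\varpi=\varpi_{(i,k')}$, taken to be trivial if $k'=0$. Its weights on $\fu_R$ are non-negative. Let $\fu^0$ be its weight $0$ space and $\operatorname{pr}=\lim_{x\to0}\Ad(\varpi(x))$ the projection onto $\fu^0$. The kernel of $\operatorname{pr}$ contains $\fu_{R'}$ and is stable under $R\cap R'$, so this group acts on the quotient $\fu^0$. The open convex cone $\Omega^0=\operatorname{pr}(\Omega_R)$ is stable under $A$. It lies in $\ov\Omega_R$, so its closure contains no line. Hence $\Omega^0\cap(\operatorname{pr}(y)-\Omega^0)$ is a non-empty bounded open set. It is preserved by $\theta^{-1}A$, and therefore $\theta=|\det(A\mid\fu^0)|^{1/\dim\fu^0}$.

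The roots in $\fu^0$ are the $e_l+e_{l'}$ with $k'<l,l'\leqslant k$, and root multiplicities are invariant under permutations of the $e_l$. So on the maximal split torus, in additive notation,
\[
\frac{k-k'}{\dim\fu^0}\det(-\mid\fu^0)=2(e_{k'+1}+\dots+e_k).
\]
The same formula holds for $\fu_R$ and $\fu_{R'}$, with $(k',k)$ replaced by $(0,k)$ and $(0,k')$. A rational character of $R\cap R'$ is determined by its restriction to the maximal split torus. The lemma follows, since the scalar $t$ contributes $t^{k-k'}$ to both sides.
\end{proof}

\subsection{Toroidal compactifications}

\begin{setup}\label{setup:level}
Let $\K=\K_0\K^p$ with $\K^p$ neat, let $g\in\G(\A_f^p)$, and put $\K^g=\K\cap g\K g^{-1}$. Write $\sS_\K$ for the integral canonical model of $\Sh_\K$ over $\mathcal O_E$. Let $c\colon\sS_{\K^g}\rightrightarrows\sS_\K$ be the Hecke correspondence, where $c_1$ is the projection and $c_2$ is right translation by $g$. Both maps are finite \'etale, and $\mathcal F_\xi$ extends to a local system on $\sS_\K$.
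\end{setup}

\begin{thm}[Madapusi Pera, Wu]\label{thm:tor}
For suitable cone decompositions, the following hold.
\begin{enumerate}
\item The toroidal compactifications of $\Sh_\K$ and $\Sh_{\K^g}$ from \cite{Pink} extend to smooth projective compactifications $\ov\sS_\K$ and $\ov\sS_{\K^g}$ of $\sS_\K$ and $\sS_{\K^g}$. Over $W(\ov\F_q)$ their boundaries are relative strict normal crossings divisors.
\item The maps $c_1$ and $c_2$ extend to $\ov\sS_{\K^g}\rightrightarrows\ov\sS_\K$.
\item For each open subgroup $\K_p\subseteq\K_0$ there are a finite extension $\mathcal O'$ of $W(\ov\F_q)$ and a proper map $\varphi\colon\ov{\mathscr T}\to\ov\sS_{\K,\mathcal O'}$ as follows. Over the geometric generic fiber of $\sS_\K$, it is a finite \'etale cover which surjects onto $\Sh_{\K_p\K^p}$. \'Etale locally, $\ov{\mathscr T}$ is the product of an affine toric $\mathcal O'$-scheme and an $\mathcal O'$-scheme $B$, in such a way that the preimage of each boundary divisor is a union of products of torus orbits with $B$.
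\end{enumerate}
\end{thm}

For Hodge type, at any level at $p$, see \cite[\S4.1]{Mad}; the local product structure is recorded in \cite[\S2]{LS}. The compactifications of abelian type are constructed in \cite{Wu} from finite quotients of those of Hodge type; see also \cite{MW} for their functoriality. In (3) one takes a disjoint union of components of these Hodge-type compactifications, at a deep enough level at $p$.

By (1), the two geometric fibers of $\ov\sS_\K$ have the same connected strata and the same incidence relations. By (2), the multiplicities of the pullbacks of boundary divisors under $c_1$ and $c_2$ also agree in the two fibers. So the following description, which in characteristic zero is in \cite[Chapters 6 and 12]{Pink}, applies to both.

\begin{itemize}
\item[(T1)] The connected strata correspond to the $\G(\Q)_+$-orbits $[P,\sigma,b]$ of triples. Here $P$ is admissible, $b\in\G(\A_f)/\K$, and $\sigma$ is a cone of the chosen decomposition whose relative interior lies in $\Omega_P$. Faces of $\sigma$ give the adjacent strata. In particular the boundary divisors through the stratum correspond to the primitive generators $n_\alpha\in\fu_P$ of the rays of $\sigma$. If $t_\alpha$ are their local equations and $v$ is a valuation centered on the stratum, we put $\trop(v)=\sum_\alpha n_\alpha\otimes v(t_\alpha)$.
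\item[(T2)] The maps $c_1$ and $c_2$ send $[P,\sigma,b]$ into strata $[P,\sigma_1,b]$ and $[P,\sigma_2,bg]$, with $\sigma\subseteq\sigma_1\cap\sigma_2$. They preserve $\trop$.
\item[(T3)] An element of $\Gal_E$ sends $[P,\sigma,b]$ to $[P,\sigma,mb]$ for some $m$ in $P(\A_f)$ which acts on $\fu_P$ by a scalar. If this scalar lies in $s\widehat\Z^\times$, with $s\in\Q_{>0}$, then the divisor with generator $n_\alpha$ is sent to the divisor with generator $sn_\alpha$.
\end{itemize}

Statement (T3) follows from \cite[Theorem 12.4]{Pink}. That theorem says that the boundary charts are defined over the reflex field. They are embeddings of torsors under split tori, whose total spaces are mixed Shimura varieties for a normal subgroup of $P$ acting on $\fu_P$ by scalars. In characteristic zero, (T1)--(T3) hold at every neat level.

\begin{nota}\label{nota:heights}
For $a=(i,k)$, let $Z_a\subseteq\ov\sS_\K$ be the reduced union of the strata $[P,\sigma,b]$ for which $R_i$ has type at least $k$. By (T2) and (T3), these closed subschemes satisfy the conditions of Setup \ref{setup:abstract} on each geometric fiber.

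Choose a $\K$-stable $\widehat\Z$-lattice in $\operatorname{Lie}\G\otimes\A_f$. It defines adelic norms on exterior powers. For $R$ of type $a$ and a rational generator $\omega_R$ of $\det\fu_R$, put
\[
\hgt(R,b)=\|\Ad(b)^{-1}\omega_R\|^{1/d_a},\qquad\widetilde\lambda(R,b)=\frac{\hgt(R,b)}{\hgt(R,bg)}.
\]
Then
\begin{equation}\label{eq:ht}
\hgt(R,xb\kappa)=|\det(\Ad(x)\mid\fu_R)|_{\A_f}^{-1/d_a}\hgt(R,b)\qquad(x\in R(\A_f),\ \kappa\in\K).
\end{equation}
The number $\widetilde\lambda(R,b)$ depends only on the $\G(\Q)$-orbit of $(R,b\K^g)$, so it takes finitely many values. Its $d_a^{\text{th}}$ power is a rational number prime to $p$. The rule $[P,\sigma,b]\mapsto\widetilde\lambda(R_i,b)$ defines a locally constant, Galois-invariant function $\widetilde\lambda_a$ on $C_a$.
\end{nota}

\subsection{The fixed valuations}

Let $\Phi$ be the $q$-Frobenius endomorphism of the geometric special fiber of $\ov\sS_\K$. On the geometric special fibers, put $c^{(j)}=(\Phi^j\circ c_1,c_2)$.

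\begin{prop}\label{prop:hyp}
Let $j\geqslant1$, and let $\epsilon_a$ be the indicator function of the locus $\widetilde\lambda_a>q^j$.
\begin{enumerate}
\item The correspondence $c^{(j)}$ is hyperbolic of type $\epsilon$.
\item Suppose that a fixed valuation is centered over some $Z_{(i,k)}$. Then there are a maximal parabolic $\Q$-subgroup $R$ of $\G_i$, an element $\gamma$ of $R(\Q)$ fixing a ray in $\Omega_R$, and an element $m$ of $R(\A_f)$ acting on $\fu_R$ by a scalar, such that $\gamma m$ is conjugate in $\G(\A_f)$ to an element of $g\K$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v$ be a fixed valuation, centered on a stratum $[P,\sigma,b]$ with $P\neq\G$. Let $\Gamma$ be the ordered $\Q$-vector space spanned by the $v(t_\alpha)$, and put $y=\trop(v)$ in $\fu_P\otimes\Gamma$.

\medskip\noindent\textbf{Step 1: An eigenvector equation.} The map $\Phi^j$ permutes the boundary divisors as an element of $\Gal_E$ does, and it pulls them back with multiplicity $q^j$. The two maps of $c^{(j)}$ agree at the center of $v$. So (T2) and (T3) provide $m$, $s$ and an element $\gamma$ of $P(\Q)_+$ with
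\begin{equation}\label{eq:gamma}
\gamma\sigma_1=\sigma_2,\qquad\gamma mb\K=bg\K.
\end{equation}
Put $A=q^js\Ad(\gamma)$. With respect to the triple $(P,\sigma_2,bg)$, we then have $\trop(v_2)=y$ and $\trop(v_1)=Ay$.

Let $J$ and $J'$ be products of ideals of boundary divisors. The centers of $v_1$ and $v_2$ agree on the blow-up of $J+J'$, so $v_1(J)\leqslant v_1(J')$ if and only if $v_2(J)\leqslant v_2(J')$. The values $v_2(J)$ span $\Gamma$. So do the values $v_1(J)$, as $A$ is invertible and rational. Thus $v_2(J)\mapsto v_1(J)$ extends to an order-preserving automorphism $\vartheta$ of $\Gamma$, and
\begin{equation}\label{eq:eigen}
(A\otimes1)y=(1\otimes\vartheta)y.
\end{equation}
The convex subgroups of $\Gamma$ form a finite chain, so $\vartheta$ preserves each of them. Each successive quotient embeds in $\R$ as an ordered group, and $\vartheta$ acts on it by a positive real scalar.

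\medskip\noindent\textbf{Step 2: An invariant flag.} For a convex subgroup $H$, let $\sigma_H$ be the face of $\sigma$ spanned by the $n_\alpha$ with $v(t_\alpha)\notin H$. Let $P_H$ be the admissible parabolic such that $\Omega_{P_H}$ contains its relative interior. The centers of the coarsenings of $v$ lie exactly on the strata $[P_H,\sigma_H,b]$.

The smallest face of $\sigma_2$ containing $\sigma_H$ is spanned by the rays along which the coordinate of $y$ is not in $H$. The same statement holds for $A\sigma_H$ and $Ay$. By \eqref{eq:eigen} these two faces coincide. Hence $\gamma\Omega_{P_H}$ meets $\Omega_{P_H}$, and so $\gamma\in P_H(\Q)$.

Fix $i$. Let $R_H$ be the $i^{\text{th}}$ constituent of $P_H$ and $k(H)$ its type. The element $m$ preserves $\fu_{R_H}$, so it lies in $R_H(\A_f)$. By \eqref{eq:ht}, \eqref{eq:gamma} and the product formula,
\begin{equation}\label{eq:det}
|A|_{R_H}=q^j/\widetilde\lambda(R_H,b)\qquad\text{if }k(H)>0.
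\end{equation}

\medskip\noindent\textbf{Step 3: The eigenvalues.} Let $a=(i,l)$ be such that $v$ is centered over $Z_a$. There are unique consecutive convex subgroups $H\subset H'$ with $k'=k(H')<l\leqslant k=k(H)$. Define $\theta_a(v)$ to be the scalar by which $\vartheta$ acts on $H'/H$. The ideal $I_a$ is locally monomial, so $v_1(I_a)=\vartheta(v_2(I_a))$. Also $v_2(I_a)$ lies in $H'-H$, because the coarsening by $H$ is centered over $Z_a$ and the coarsening by $H'$ is not. This gives (H1).

Embed $H'/H$ in $\R$, and consider the real vector
\[
\sum_{v(t_\alpha)\notin H'}n_\alpha+\sum_{v(t_\alpha)\in H'-H}\big(v(t_\alpha)\bmod H\big)\,n_\alpha.
\]
It lies in the relative interior of $\sigma_H$, so its $i^{\text{th}}$ component $y_0$ lies in $\Omega_{R_H}$. The $i^{\text{th}}$ component of the first sum lies in $\fu_{R_{H'}}$. Reduce the $i^{\text{th}}$ component of \eqref{eq:eigen} modulo $\fu_{R_{H'}}$, and then modulo $H$. This gives $Ay_0\equiv\theta_a(v)y_0$ modulo $\fu_{R_{H'}}(\R)$. By Lemma \ref{lem:cone},
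\begin{equation}\label{eq:theta}
\theta_a(v)^{k-k'}=|A|_{R_H}^k\,/\,|A|_{R_{H'}}^{k'}.
\end{equation}
By \eqref{eq:det}, the numbers $\theta_a(v)$ lie in a finite set independent of $v$. Each is $q^j$ times a root of a rational number prime to $p$, so none is equal to $1$. Multiplying the equations \eqref{eq:theta} along the chain gives
\[
\prod_{l\leqslant k(H)}\theta_{(i,l)}(v)=\big(q^j/\widetilde\lambda(R_H,b)\big)^{k(H)}
\]
whenever $k(H)>0$. This is (H2), and (1) is proved.

For (2), take $l=1$. Then $k'=0$, so $\gamma$ fixes the ray through $y_0$ in $\Omega_{R_H}$. By \eqref{eq:gamma}, the element $b^{-1}\gamma mb$ lies in $g\K$.
\end{proof}

\section{The trace formula for all \texorpdfstring{$j$}{j}}\label{s:formula}

In this section we identify the terms of Theorem \ref{thm:abstract} for Shimura varieties and prove Theorem \ref{thmi:main}.

\subsection{The cohomology of the faces}

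\begin{constr}\label{constr:faces}
Let $\K'$ be any neat level, and let $P=P_Q$. In characteristic zero the sets $Z_a$ are preimages of closed subsets of the Baily--Borel compactification. The Borel--Serre compactification \cite{BS} also maps properly to the Baily--Borel compactification \cite{Zuc}. By proper base change, the cohomology of $(\mathcal F_\xi)_Q$ may be computed on any of the three spaces.

The Borel--Serre compactification is a manifold with corners, with one boundary coordinate $x_a\geqslant0$ for each $a$. The preimage of $U_a$ is the locus where $x_{a'}>0$ for all $a'>a$. Thus the $a^{\text{th}}$ step of Construction \ref{constr:FQ} is an extension in the single variable $x_a$. It follows that $(\mathcal F_\xi)_Q$ is the extension by zero of the local system $\mathcal F_\xi$ on the face
\[
\partial_{P,\K'}=P(\Q)\backslash\big(\X/A_P\times\G(\A_f)/\K'\big).
\]
Here $\X/A_P$ is the quotient of $\X$ by the geodesic action. In this way $H_c^*(\partial_{P,\K'},\mathcal F_\xi)$ acquires an action of $\Gal_E$, compatible with Hecke operators and with change of level. The limit over $\K'$ is $\Ind_{P(\A_f)}^{\G(\A_f)}H_c^*(P,\xi)$, where
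\[
H_c^*(P,\xi)=\varinjlim_{\K_P}H_c^*\Big(P(\Q)\backslash\big(\X/A_P\times P(\A_f)/\K_P\big),\mathcal F_\xi\Big).
\]
These are admissible representations of $P(\A_f)$ on which the unipotent radical acts trivially.

For $a\in Q$, a function on $P_a(\A_f)\backslash\G(\A_f)/\K'$ defines a locally constant function on $X_a$, which is Galois-invariant by (T3). Multiplication by it therefore commutes with $\Gal_E$. As $a$ and $\K'$ vary, these functions generate the algebra of locally constant functions on $P(\A_f)\backslash\G(\A_f)$. Hence $\Gal_E$ acts on the fiber $H_c^*(P,\xi)$ of the induced representation at the base point. This action commutes with $P(\A_f)$, and it induces the action defined above.
\end{constr}

\begin{nota}\label{nota:constant}
Choose a compact open subgroup $\mathsf M$ with $\G(\A_f)=P(\A_f)\mathsf M$. Choose a left Haar measure on $P(\A_f)$ and a Haar measure on $\mathsf M$ whose product is the given measure on $\G(\A_f)$. Put $f_P(x)=\int_{\mathsf M}f(\kappa^{-1}x\kappa)\,d\kappa$. The usual formula for an induced character says that
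\begin{equation}\label{eq:induced}
\tr(\tau\times f\mid\Ind V)=\tr(\tau\times f_P\mid V)
\end{equation}
for every admissible representation $V$ of $P(\A_f)$ with a commuting operator $\tau$.
\end{nota}

\begin{setup}\label{setup:deep}
In the situation of Setup \ref{setup:level}, let $\K'=\K_p\K^p$, where $\K_p\subseteq\K_0$ is the preimage of an open subgroup of $\mathcal G^c(\Z_p)$. Let $g_p\in\K_0$, and take $f=e((g_pg)^{-1},\K')$. Let $\mathcal E$ be the direct image of $\mathcal F_\xi$ along $\Sh_{\K'}\to\Sh_\K$. The Hecke correspondence of $g_pg$ at level $\K'$ pushes forward to a $c$-cohomological correspondence $u$ on $\mathcal E$, which acts on cohomology as $f$; see \cite[\S4.2]{You}.
\end{setup}

\begin{lem}\label{lem:weights}
Let $P=P_Q$. For $a\in Q$ let $\psi_a\colon\R_{>0}\to\Lambda$ be any function, and form $u_Q^\psi$ on the generic fiber using the functions $\psi_a\circ\widetilde\lambda_a$. Then
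\[
\tr\big(\tau\times u_Q^\psi\mid H^*(\ov\sS_{\K,\ov E},\mathcal E_Q)\big)=\tr\Big(\tau\times f_P\prod_{a\in Q}(\psi_a\circ\lambda_a)\ \Big|\ H_c^*(P,\xi)\Big).
\]
\end{lem}

\begin{proof}
Both sides are multilinear in the $\psi_a$ and involve only finitely many of their values. By interpolation we may take $\psi_a(t)=t^{n_a}$ with $n_a\in d_a\Z$. Put $\eta(b)=\prod_a\hgt(P_a,b)^{n_a}$ and $\lambda=\prod_a\lambda_a^{n_a}$. By Construction \ref{constr:faces}, $u_Q^\psi$ is the Hecke correspondence on $\partial_{P,\K'}$ weighted by $\eta(b)/\eta(bg)$. So it acts on $(\Ind H_c^*(P,\xi))^{\K'}$ as $\eta^{-1}\circ f\circ\eta$. By \eqref{eq:ht}, multiplication by $\eta$ is a Galois-equivariant isomorphism of this space onto $(\Ind(H_c^*(P,\xi)\otimes\lambda))^{\K'}$. Now apply \eqref{eq:induced}.
\end{proof}

\subsection{Nearby cycles}

The proof of the next lemma follows the method of Lan--Stroh \cite{LS}.

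\begin{lem}\label{lem:nearby}
For each $Q$ there is a Galois-equivariant isomorphism $R\Psi(\mathcal E_Q)\simeq(R\Psi\mathcal E)_Q$, compatible with the cohomological correspondences of Construction \ref{constr:FQ}.
\end{lem}

\begin{proof}
Let $M$ be a sheaf on the generic fiber of $U_{a-1}$, obtained from $\mathcal E$ by applying $j_{a'!}$ or $j_{a'*}$ for each $a'<a$. We claim that the natural maps
\begin{equation}\label{eq:comparison}
j_{a!}R\Psi M\to R\Psi j_{a!}M,\qquad R\Psi j_{a*}M\to j_{a*}R\Psi M
\end{equation}
are isomorphisms. They are then isomorphisms on the triangulated category generated by such $M$, and the lemma follows from \eqref{eq:triangle} by induction on $a$. Compatibility with correspondences follows from the uniqueness of their extensions.

The claim depends only on the geometric generic fiber. There $\mathcal E$ is a direct summand of $\varphi_*\varphi^*\mathcal F_\xi$, with $\varphi$ as in Theorem \ref{thm:tor}(3). All functors involved commute with proper direct image. So we may replace $(\ov\sS_\K,\mathcal E)$ by $(\ov{\mathscr T},\varphi^*\mathcal F_\xi)$.

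Choose a lattice in $\mathcal F_\xi$ and reduce it modulo a uniformizer. By Abhyankar's lemma, its local monodromy on $\ov\sS_\K$ is generated by the commuting inertia groups of the boundary divisors. These act unipotently, as the level is neat. So \'etale locally on $\ov\sS_\K$ the reduction is a successive extension of constant sheaves. We are reduced to the constant sheaf on the open part of the product of a toric scheme with $B$.

The K\"unneth formulas for $j_*$ and $R\Psi$ (see \cite[Expos\'e III, \S1.6]{SGA5} and \cite[Th\'eor\`eme 4.7]{Ill}) allow us to discard $B$. Using proper direct image again, we may replace the toric scheme by a toric resolution. Its closed strata are smooth over $\mathcal O'$. By relative purity, the functors $j_{a!}$ and $j_{a*}$ over $\mathcal O'$ then preserve the categories generated by the constant sheaves on closed strata, and commute with base change on them. All these sheaves are universally locally acyclic, so the maps \eqref{eq:comparison} are isomorphisms.
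\end{proof}

\subsection{Proof of Theorem \ref{thmi:main}}\label{ss:proof}

As in \cite[\S1.2]{You}, the pair $(\tau,u)$ defines a $c^{(j)}$-cohomological correspondence $u^\tau$ on $R\Psi\mathcal E$. Since $c_2$ is \'etale on $\sS_{\K^g}$, the set of interior fixed points of $c^{(j)}$ is finite. We use the following evaluation of their naive local terms.

\begin{thm}[Youcis]\label{thm:Youcis}
In Setup \ref{setup:deep}, for every $j\geqslant1$ one has
\[
\sum_{z\in\Fix(c^{(j)})\cap\sS_{\K^g}(\ov\F_q)}\tr\big(u^\tau_z\mid(R\Psi\mathcal E)_{c_2(z)}\big)=\Tell(\tau,h,f^p).
\]
\end{thm}

The summands are expressed through local test functions in \cite[\S\S1.2 and 4.2]{You}, and the sum is evaluated in \cite[\S4.3]{You}, using \cite{KSZ}. Neither step restricts $j$. In \cite{You} the hypothesis $j\geqslant j_0$ enters only when the Fujiwara--Varshavsky formula is used to identify this sum with a trace on cohomology.

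\begin{proof}[Proof of Theorem \ref{thmi:main}]
By linearity we may take $f$ as in Setup \ref{setup:deep}. By Proposition \ref{prop:hyp}(1), Theorem \ref{thm:abstract} applies to $c^{(j)}$ and $(R\Psi\mathcal E,u^\tau)$.

At an interior fixed point $z$, the map $c_2$ is \'etale, while $\Phi^j\circ c_1$ pulls the maximal ideal back into its square. By Theorem \ref{thm:LT}(3), applied to $Z=\{c_2(z)\}$, the local term at $z$ is the naive one. So by Theorem \ref{thm:Youcis} the right-hand side of Theorem \ref{thm:abstract} is $\Tell(\tau,h,f^p)$.

By Lemma \ref{lem:nearby} and proper base change, $L((u^\tau)_Q^\epsilon)$ is the trace of $\tau\times u_Q^\epsilon$ on the cohomology of $\mathcal E_Q$. By Lemma \ref{lem:weights} this is $T_{P_Q}(\tau,h,f^p)$. For $Q=\varnothing$ it is $T(\tau,h,f^p)$.
\end{proof}

\begin{rem}[Ordinary cohomology and negative powers]
By \eqref{eq:triangle}, ordinary cohomology is the sum of the $\Ind H_c^*(P,\xi)$ in the Grothendieck group. So for all $j\geqslant1$ we also have
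\[
\tr\big(\tau\times f\mid H^*(\G,\X,\xi)\big)=\Tell(\tau,h,f^p)+\sum_{P\neq\G}\tr\big(\tau\times(1-\chi_{P,j})f_P\mid H_c^*(P,\xi)\big).
\]
By Poincar\'e duality, this gives the traces on $H_c^*$ for all $j\leqslant-1$.
\end{rem}

\section{The optimal range}\label{s:range}

In this final section we decide when the boundary terms vanish, and prove Theorem \ref{thmi:range}. Corollary \ref{cori} follows from it at once.

\begin{rem}\label{rem:cuspidal}
For a maximal parabolic $R$, let $L_R$ be its image in $\operatorname{PGL}(\fu_R)$. It is connected and reductive, and $L_R(\R)^\circ=\operatorname{Aut}(\Omega_R)^\circ/\R_{>0}$. Consider the Levi quotient of $R$ in $\G^\ad$, modulo its split center. Over $\R$ it is isogenous to the product of $L_R$, a semisimple group of Hermitian type and a compact group; see \cite[Chapter III, \S4]{AMRT}. So $R$ is cuspidal if and only if $L_R(\R)$ has a compact Cartan subgroup. By the classification of symmetric cones, this holds exactly when $\Omega_R$ is a half-line or a Lorentz cone of odd dimension.

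In particular $R$ is not cuspidal if $\Omega_R$ is reducible, or is a cone of complex Hermitian matrices of size at least $2$. This gives the examples in the introduction. Also, the proper non-zero faces of a Lorentz cone are half-lines. So if some $P_{(i,k)}$ is cuspidal, then $P_{(i,1)}$ is cuspidal.
\end{rem}

\subsection{Vanishing of boundary terms}

We will recover a trace at hyperspecial level from traces of regular Iwahori double cosets. This device goes back to Clozel \cite{Clo} and Labesse \cite{Lab}.

\begin{lem}\label{lem:exponent}
Let $H$ be a split reductive group over $\Z_w$, with a split maximal torus $S$ and a Borel subgroup containing it. Let $\pi$ be an irreducible representation of $H(\Q_w)$ with an $H(\Z_w)$-fixed vector. There is an unramified character $\chi$ of $S(\Q_w)$ such that the irreducible representations whose normalized Jacquet module contains $\chi$ are exactly the $S^\ad(\Q_w)$-conjugates of $\pi$.
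\end{lem}

\begin{proof}
Choose $\chi$, with $|\chi|$ antidominant, such that $\pi$ is a subquotient of the normalized principal series $i(\chi)$. By Frobenius reciprocity, the representations in question are the irreducible subrepresentations of $i(\chi)$. Embed $H$ in a split group $\widetilde H$ with connected center and the same derived group, and extend $\chi$ to an unramified character $\widetilde\chi$. The Levi subgroups of $\widetilde H$ have connected center, so their unitary unramified principal series are irreducible \cite{Keys}. By the Langlands classification, $i(\widetilde\chi)$ has a unique irreducible subrepresentation $\widetilde\pi$. It is spherical by the Gindikin--Karpelevich formula.

The group $H(\Q_w)$ and the center generate a normal subgroup of finite index in $\widetilde H(\Q_w)$. So the socle of $i(\chi)=i(\widetilde\chi)|_{H(\Q_w)}$ is the restriction of $\widetilde\pi$. By Clifford theory this is a sum of $S^\ad(\Q_w)$-conjugates of $\pi$. Conversely, all such conjugates have the same Jacquet module.
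\end{proof}

We call a function on $\G(\Q_w)$ \emph{cuspidal} if it has trace zero on every admissible representation induced from a proper parabolic subgroup.

\begin{prop}\label{prop:vanishing}
Let $P=P_Q\neq\G$. Then $T_P(\tau,h,f^p)=0$ for all $j\geqslant1$ in each of the following cases:
\begin{enumerate}
\item $f=f^wf_w$ for some prime $w$, with $f_w$ cuspidal;
\item $Q$ contains an element $(i,k)$ such that $\G_i$ has no cuspidal maximal parabolic $\Q$-subgroup.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\lambda=\prod_{a\in Q}\lambda_a^{n_a}$ with $n_a\in d_a\Z$, and put $\Pi^*=\Ind(H_c^*(P,\xi)\otimes\lambda)$. By \eqref{eq:induced} and interpolation, it suffices to show that $\tr(\tau\times f\mid\Pi^*)=0$ for every such $\lambda$.

In case (1), take invariants under a small compact open subgroup away from $w$. The generalized eigenspaces of $\tau\times f^w$ on these invariants are parabolically induced from $P(\Q_w)$. So the trace is zero. We now treat case (2).

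\medskip\noindent\textbf{Step 1: An auxiliary prime.} Let $\T$ be a maximal $\Q$-torus of the standard minimal parabolic, with image $\T^\ad$ in $\G^\ad$. Put $\T^\ad(\Q)^+=\T^\ad(\Q)\cap\T^\ad(\R)^\circ$. Let $U=\prod U_w$ be a compact open subgroup of $\T^\ad(\A_f)$ which fixes $f$ under conjugation. Choose a prime $w\neq p,\ell$ such that:
\begin{itemize}
\item $\T$ splits over $\Q_w$, the group $\K_w$ is hyperspecial at a point of the apartment of $\T$, and $f=f^we(\K_w)$;
\item $\T^\ad(\Q_w)$ has trivial image in the finite group $\T^\ad(\Q)^+\backslash\T^\ad(\A_f)/U$.
\end{itemize}
Such primes exist. Indeed, let $F$ be the splitting field of $\T$. The norm of each member of a basis of $X_*(\T^\ad)$ defines a homomorphism from the idele class group of $F$ to this finite group. Any large prime which splits completely in the corresponding class fields of $F$ will do.

For $\phi$ in the Hecke algebra of $\G(\Q_w)$ we can write
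\[
\mathcal D(\phi):=\tr(\tau\times f^w\phi\mid\Pi^*)=\sum_\pi m(\pi)\tr(\phi\mid\pi),
\]
where $\pi$ runs over irreducible representations and $m(\pi)\in\ov\Q_\ell$. At each level only finitely many terms are non-zero.

Let $x\in\T^\ad(\Q)^+$. Conjugation by $x$ is an automorphism of the Shimura datum which preserves $P$, $\lambda$ and the isomorphism class of $\xi$. By functoriality of canonical models, it preserves the isomorphism class of each $\G(\A_f)\times\Gal_E$-module $\Pi^n$. If $x$ lies in $U$ away from $w$, then it fixes $f^w$, and so it preserves the function $m$. By the choice of $w$, such elements represent every class in $\T^\ad(\Q_w)/U_w$. The compact group $U_w$ fixes the class of each $\K_w$-spherical representation. Hence $m$ is constant on the $\T^\ad(\Q_w)$-orbit of any such representation.

\medskip\noindent\textbf{Step 2: Generic double cosets.} Let $\mathsf I\subseteq\K_w$ be an Iwahori subgroup attached to $\T$. We claim that $\mathcal D(\one_{\mathsf I\nu(w)\mathsf I})=0$ for all regular dominant $\nu$ in $X_*(\T)$ outside a finite union of hyperplanes.

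Let $R$ be a standard maximal parabolic of $\G_i$. By Remark \ref{rem:cuspidal}, a maximal compact torus of $L_R(\R)$ is not a Cartan subgroup. So its complexification is conjugate to a proper subtorus $S_R$ of the image of $\T$ in $L_R$. Choose a non-zero character $\zeta_R$ of $\T$ which is trivial on the preimage of $S_R$. We exclude those $\nu$ which have a Weyl conjugate orthogonal to some $\zeta_R$.

Write $f^w\one_{\mathsf I\nu(w)\mathsf I}$ as a linear combination of functions as in Setup \ref{setup:deep}, with level $\mathsf I$ at $w$ and $g_w=\nu(w)^{-1}$. By Lemmas \ref{lem:weights} and \ref{lem:nearby}, the trace of each is of the form $L((u^\tau)_Q^\psi)$. By the last assertion of Theorem \ref{thm:abstract}, it suffices to show that no fixed valuation is centered over $Z_{(i,k)}$.

Suppose that there is one, and take $R$, $\gamma$ and $m$ as in Proposition \ref{prop:hyp}(2). We may assume that $R$ is standard. As $\gamma$ fixes a ray in the open cone, its image $\ov\gamma$ in $L_R(\R)$ lies in a compact subgroup. So a positive power of $\ov\gamma$ is geometrically conjugate into $S_R$. On the other hand, $\ov\gamma$ is also the image of $\gamma m_w$, which is conjugate to an element of $\nu(w)^{-1}\mathsf I$. Since $\nu$ is regular, any such element is conjugate to an element $t$ of $\nu(w)^{-1}\T(\Z_w)$; see \cite{Cas}. Hence $\gamma m_w$ is geometrically conjugate in $R$ to a Weyl conjugate of $t$. It follows that $\zeta_R$ sends some Weyl conjugate of $t$ to a root of unity. Taking valuations contradicts the choice of $\nu$. This proves the claim.

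\medskip\noindent\textbf{Step 3: Conclusion.} For regular dominant $\nu$, the trace of $\one_{\mathsf I\nu(w)\mathsf I}$ on $\pi$ is a non-zero constant, independent of $\pi$, times $\sum_\chi\chi(\nu(w))$. Here $\chi$ runs over the unramified characters in the normalized Jacquet module of $\pi$, with multiplicity; see \cite{Cas}. By Step 2, the finite sum of characters $\sum_\pi m(\pi)\sum_\chi\chi$ vanishes on arbitrarily large boxes in $X_*(\T)$. So all of its coefficients vanish.

Let $\pi$ be $\K_w$-spherical, and choose $\chi$ as in Lemma \ref{lem:exponent}. By Step 1, the coefficient of $\chi$ is a positive integer times $m(\pi)$. Thus $m(\pi)=0$, and so $\mathcal D(e(\K_w))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmi:range}(1)]
By Theorem \ref{thmi:main} and Proposition \ref{prop:vanishing}(2), we need only consider those $P=P_Q\neq\G$ for which $\fu_a\subseteq\fg^\dagger$ for all $a\in Q$. An element $x$ of the support of $f_P$ is conjugate to an element of the support of $f$. Its component at $p$ lies in a compact subgroup. The set of eigenvalues of $\Ad(x_w)$ on $\fg^\dagger$ is stable under inversion. Therefore $\lambda_a(x)\leqslant\rho(f^p)<q^j$, and $\chi_{P,j}f_P=0$.
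\end{proof}

\subsection{Non-vanishing of boundary terms}

\begin{proof}[Proof of Theorem \ref{thmi:range}(2)]
By Remark \ref{rem:cuspidal} there is an $a=(i,1)$ such that $P=P_a$ is cuspidal. Choose a $\Q$-cocharacter $\varpi$ of $\G^{\mathrm{der}}$ lifting $n\varpi_a$ for some $n\geqslant1$. It is central in a Levi subgroup $M$ of $P$. Fix $\K=\K_0\K^p$ with $\K^p$ neat, and give it volume $1$. For a large prime $w$, let $t_w$ be the element $\varpi(w)$ placed at $w$, and take
\[
h=1,\qquad\xi=1,\qquad f^p=\one_{\K^pt_w\K^p}.
\]
Then $\rho(f^p)=w^{2n}$. Suppose that $q^j<w^{2n}<(1+\varepsilon)q^j$, and that $w$ is so large that $w^{2n-1/\dim\G}<q^j$.

\medskip\noindent\textbf{Step 1: The only boundary term.} Let $x$ lie in $P_{a'}(\Q_w)\cap\K_wt_w\K_w$. Then $\lambda_{a'}(x)^{d_{a'}}$ is an integral power of $w$, bounded by the norm of $\wedge^{d_{a'}}\Ad(t_w)^{-1}$. So $\lambda_{a'}(x)>q^j$ forces $\lambda_{a'}(x)=w^{2n}$. This is impossible if $a'$ lies in another block, since then $\lambda_{a'}(x)=1$. It is also impossible if $a'=(i,k)$ with $k>1$, since then $d_{a'}$ exceeds the dimension $d_a$ of the top weight space of $\varpi$.

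Now let $a'=a$, and write $x=\kappa t_w\kappa'$ with $\kappa,\kappa'\in\K_w$. We have $\lambda_a(x)=w^{2n}$ if and only if the coefficient of the highest weight vector $\omega_P$ in $\Ad(\kappa)^{-1}\omega_P$ is a unit. This means that $\kappa\in P(\Z_w)N^-(\Z_w)$, where $N^-$ is the opposite unipotent radical. As $t_w^{-1}N^-(\Z_w)t_w\subseteq\K_w$, the condition is equivalent to $x\in P(\Z_w)t_wP(\Z_w)$.

The group $\varpi(\A_f^\times)$ is central in $M(\A_f)$. So its action on $H_c^*(P,1)$ induces an action on the finite-dimensional space $V^*=(\Ind H_c^*(P,1))^\K$, commuting with $\Gal_E$. Theorem \ref{thmi:main} and \eqref{eq:induced} now give
\begin{equation}\label{eq:defect}
\Tell(\tau,1,f^p)-T(\tau,1,f^p)=[P(\Z_w)t_wP(\Z_w):P(\Z_w)]\cdot\tr(\tau\times t_w\mid V^*).
\end{equation}

\medskip\noindent\textbf{Step 2: Choice of $j$ and $w$.} The action of $\varpi(\A_f^\times)$ on $V^*$ is smooth. So there is an integer $N_0$ such that $t_w$ acts as the rational element $\varpi(w)$ whenever $w\equiv1\bmod N_0$.

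The face $\partial_{P,\K}$ is a bundle of compact nilmanifolds over a finite union $Y$ of locally symmetric spaces for $M$. The Leray spectral sequence has terms $H_c^r(Y,H^s(\mathfrak n))$, where $\mathfrak n$ is the nilradical of $\operatorname{Lie}P$. The group $\varpi(\Q_{>0})$ acts on them through its algebraic action on $H^s(\mathfrak n)$. Hence $V^*$ is a finite sum of Galois-stable generalized eigenspaces $V_m^*$, on which $\varpi(x)$ has the eigenvalue $x^m$. All weights of $\varpi$ on $\mathfrak n$ are positive, so only $s=0$ contributes to $V_0^*$. Thus the virtual dimension of $V_0^*$ is the compactly supported Euler characteristic of $Y$. Since $P$ is cuspidal, this is non-zero by Harder's Gauss--Bonnet theorem \cite{Har}.

Let $\tau_1$ lift geometric Frobenius, and take $\tau=\tau_1^j$. The function $j\mapsto\tr(\tau_1^j\mid V_0^*)$ is a linear combination of exponentials with non-zero bases, and it does not vanish at $j=0$. So it is non-zero for infinitely many $j\geqslant1$. For such $j$,
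\[
\tr(\tau\times t_w\mid V^*)=\sum_mw^m\tr(\tau_1^j\mid V_m^*)
\]
is a non-zero Laurent polynomial in $w$, whose number of roots is bounded independently of $j$. By the prime number theorem in arithmetic progressions, the number of primes $w\equiv1\bmod N_0$ with $q^j<w^{2n}<(1+\varepsilon)q^j$ tends to infinity with $j$. So for every large such $j$, one of these primes makes \eqref{eq:defect} non-zero.
\end{proof}

\end{document}
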